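\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title[Finite symmetries of Einstein metrics]{A Hurwitz bound for the finite symmetries of Einstein metrics on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-flat Einstein metric, K\"ahler or not, on a compact complex surface of non-negative Kodaira dimension has at most $C\chi$ isometries, where $\chi$ is the Euler number and $C$ is an absolute constant.
\end{abstract}

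\maketitle

\section{Introduction}

This note bounds the number of isometries of an Einstein four-manifold by its Euler number. The principal statement is theorem 1.2.

All Riemannian manifolds $(M,g)$ are closed and connected, and Einstein means $\Ric=\lambda g$ for a constant $\lambda$. Suppose that $\dim M=4$, that $\lambda\le 0$ and that $g$ is not flat. Then $\chi(M)>0$, so there is no non-zero parallel vector field, and $\Isom(M,g)$ is finite by Bochner's theorem. One would like to know how large this group can be.

For holomorphic symmetries the answer is known. A finite group acting faithfully on a K3 surface has order at most $3840$ (Kondo [Ko]). If the group is nilpotent, the bound drops to $2^9$, and equality characterizes the Fermat quartic
$$X_4=(x_1^4+x_2^4+x_3^4+x_4^4=0)\subset\mathbf P^3$$
with the group $\tilde F_{128}=(\mu_4^4/\mu_4):D_8$ (Oguiso [Og]). A minimal surface of general type has at most $42^2K^2$ automorphisms (Xiao [Xi]; see [HMX] for higher dimension). When the canonical class is trivial or ample, these are statements about K\"ahler--Einstein metrics. We ask what remains true for an arbitrary Einstein metric, whose isometries need not preserve any complex structure.

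\begin{definition}
The curvature radius of a non-flat manifold $(M,g)$ at $x$ is
$$r(x):=\sup\{\rho>0 \mid |\Rm|\le\rho^{-2}\ \text{on}\ B(x,\rho)\}.$$
The Fermat metric is the Ricci-flat K\"ahler metric on $X_4$ in the hyperplane class.
\end{definition}

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $M$ be the smooth manifold underlying a compact complex surface of non-negative Kodaira dimension, and let $g$ be any non-flat Einstein metric on $M$.
\begin{enumerate}
\item We have $|\Isom(M,g)|\le C\chi(M)$.
\item If the surface is not of general type, then $|\Isom(M,g)|\le 320\,\chi(M)$. On a K3 surface, equality holds for exactly one metric, up to isometry and scale.
\item On a K3 surface, a nilpotent group of isometries has order at most $2^{10}$. This order occurs precisely for the Fermat metric, up to isometry and scale.
\end{enumerate}
\end{theorem}

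The substance is in (1). Parts (2) and (3) are short consequences of the theory of K3 groups. Part (1) rests on proposition (3.1), valid in every dimension $n\ge3$, which bounds the isometry group of a metric with $\Ric=-g$ linearly in the volume. The constant there depends only on $n$ and on the mean value of $|\Rm|^{n/2}$.

It is natural to ask whether (1) holds for all non-flat Einstein four-manifolds with $\lambda\le0$. We have not been able to decide this, even for $\lambda=0$, and our constant $C$ is not effective. With no assumption on the underlying manifold, we prove the following.

\begin{theorem}
There are absolute constants $C$ and $\delta>0$ such that every non-flat Einstein four-manifold $(M,g)$ has these properties.
\begin{enumerate}
\item Each finite group of isometries has a nilpotent subgroup of index at most $C\chi(M)$ and an abelian subgroup of index at most $C\chi(M)^2$.
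\item Assume that $\lambda\le0$. If $V$ is a smooth vector field with $|V|\le\delta r$ and $x\mapsto\exp_xV(x)$ is an isometry, then $V=0$. In particular, every non-trivial isometry moves some point $x$ by at least $\min(\delta r(x),\operatorname{inj}(x))$.
\end{enumerate}
\end{theorem}

Quantitative forms of Bochner's theorem for negative Ricci curvature were given by Katsuda [Ka], Dai, Shen and Wei [DSW], Rong [Ro] and Paeng [Pa]. Their constants involve the diameter or the injectivity radius, and neither is under control in theorem 1.2. Cheeger and Tian [CT] proved a non-collapsing theorem for negative Einstein four-manifolds. It concerns $M$ itself, whereas we have to prevent the quotient $M/G$ from collapsing.

Several ideas in our proof are borrowed. The Bochner formula for the volume of collapsed orbits is used in [Ro], [NT] and [Lo]. The commutator argument for short loops goes back to Zassenhaus and Gromov [Gr]. Taking a limit at a random base point follows Gelander's proof of the Kazhdan--Margulis theorem [Ge] and the work of Ab\'ert and Biringer [AB]. Lemma (2.4) is a form of Anderson's $\epsilon$-regularity [An], and section 7 starts from Frankel's use of the displacement function [Fr].

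Section 2 collects the facts we need. Section 3 deduces theorem 1.2 from two propositions. The first is proved in sections 4 and 5, and the second in section 6. Theorem 1.3 is proved in section 7.

\section{Some basic properties of Einstein metrics and K3 groups}

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and use the tensor norm $|\Rm|^2=\sum R_{ijkl}^2$. The letters $c$ and $C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $n=\dim M$.

\begin{theorem}
Let $(M,g)$ be an Einstein four-manifold with scalar curvature $s=4\lambda$.
\begin{enumerate}
\item {\rm[Be]} We have $\int_M|\Rm|^2=32\pi^2\chi(M)$ and $|\Rm|^2\ge s^2/6$. Moreover, $|R(V,\cdot)|^2=|\Rm|^2|V|^2/4$ for every tangent vector $V$.
\item {\rm[Hi]} If $M$ underlies a complex surface, then $c_1^2=2\chi+3\tau\ge0$. If equality holds, then $g$ is flat or its universal cover is a hyperk\"ahler K3 surface.
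\item {\rm[Le]} If $M$ underlies a surface of general type with minimal model $Y$, then $s<0$ and $s^2\Vol(M)\ge32\pi^2K_Y^2$.
\item {\rm[CG], [CT, section 2]} If $g$ is not flat, there is a point $x$ with $\Vol B(x,r(x))\ge c\,r(x)^4$.
\end{enumerate}
\end{theorem}

Here (3) follows from LeBrun's value $-4\pi(2K_Y^2)^{1/2}$ for the Yamabe invariant, since Einstein metrics are Yamabe minimizers. For (4), a manifold which is sufficiently collapsed at the scale $r(x)$ at every point has an F-structure of positive rank. Its Euler number then vanishes, contrary to (1).

\begin{theorem}
Let $X$ be a K3 surface and $L=H^2(X,\mathbf Z)$. Let $G$ be a finite group of automorphisms of $X$, and let $N$ be a finite group of symplectic automorphisms.
\begin{enumerate}
\item {\rm[Ni], [Mu]} We have $\operatorname{rank}L^N+2=|N|^{-1}\sum_{h\in N}\chi(X^h)$. The summand is $24$ for $h=1$, is $8$ for an involution, and is at most $6$ otherwise. If $|N|>288$, then $N$ is $A_6$, $F_{384}$ or $M_{20}$.
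\item {\rm[BH, table 1]} For these three groups, $L^N$ is positive definite of rank $3$ and $\mathrm{SO}(L^N)$ has order $4$ or $8$.
\item {\rm[Ko]} We have $|G|\le3840$. Equality holds for exactly one pair $(X,G)$ up to isomorphism, and its symplectic subgroup is $M_{20}$.
\item {\rm[Og]} If $G$ is nilpotent, then $|G|\le2^9$. If equality holds, then $(X,G)\simeq(X_4,\tilde F_{128})$, and the symplectic subgroup has an invariant lattice of rank $3$.
\end{enumerate}
\end{theorem}

In the rest of this section $(M,g)$ is a non-flat Einstein manifold of dimension $n\ge3$. The function $r$ is positive, finite, $1$-Lipschitz and invariant under isometries. We have $|\lambda|\le Cr(x)^{-2}$ at every point. Interior elliptic estimates, applied to the pull-back of $g$ by $\exp_x$, give
$$|\nabla^j\Rm|(x)\le C_j\,r(x)^{-2-j}.$$

\begin{lemma}
For each $x$ there are $y\in B(x,3r(x))$ and $0<\rho\le r(x)$ such that $r\ge\rho/4$ and $|\Rm|\ge\rho^{-2}/2$ on $B(y,c\rho)$.
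\end{lemma}

\begin{proof}
Put $x_0=x$. If the closed ball $\bar B(x_j,r(x_j))$ contains a point where $r<r(x_j)/2$, call that point $x_{j+1}$. Since $r$ has a positive minimum, the process stops at some $x_j$, and $d(x,x_j)<2r(x)$. Put $\rho=r(x_j)$. By the definition of $r$, there is $y\in\bar B(x_j,\rho)$ with $|\Rm|(y)=\rho^{-2}$. By construction $r(y)\ge\rho/2$. Hence $r\ge\rho/4$ and $|\nabla\Rm|\le C\rho^{-3}$ on $B(y,\rho/4)$, and the lemma follows.
\end{proof}

\begin{lemma}
If $\Ric=-g$ and $0<s\le1$, then
$$\Vol\{r\le s\}\le Cs^n\int_M|\Rm|^{n/2}.$$
\end{lemma}

\begin{proof}
Let $r(x)\le s$, and take $y,\rho$ from (2.3). We have $B(y,c\rho)\subset B(x,4s)$ and $B(x,8s)\subset B(y,11s)$. The Bishop--Gromov inequality gives
$$\int_{B(x,4s)}|\Rm|^{n/2}\ge c\rho^{-n}\Vol B(y,c\rho)\ge cs^{-n}\Vol B(x,8s).$$
Now sum over a maximal $8s$-separated subset of $\{r\le s\}$.
\end{proof}

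\section{Reduction of the main theorem to two propositions}

\begin{proposition}
For $n\ge3$ and $E>0$ there is $v(n,E)>0$ with the following property. If $(M,g)$ has dimension $n$, satisfies $\Ric=-g$, and
$$\int_M|\Rm|^{n/2}\le E\cdot\Vol(M),$$
then $\Vol(M)\ge v(n,E)\cdot|\Isom(M,g)|$.
\end{proposition}

\begin{proposition}
Let $G$ be a group of isometries of a hyperk\"ahler metric on a K3 surface.
\begin{enumerate}
\item We have $|G|\le7680$. This order occurs for exactly one metric, up to isometry and scale.
\item If $G$ is nilpotent, then $|G|\le2^{10}$. This order occurs precisely for the Fermat metric, up to isometry and scale.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof that (3.1) and (3.2) imply (1.2)]
Suppose first that the Kodaira dimension is $0$ or $1$. Then $c_1^2\le0$. By (2.1)(2), $M$ is the quotient of a hyperk\"ahler K3 surface by a free action of a group $\pi$, so that $\chi(M)=24/|\pi|$. The lifts of the isometries of $M$ form a group of order $|\pi|\cdot|\Isom(M,g)|$. Since $7680=320\cdot24$, assertions (2) and (3) follow from (3.2).

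Now let the surface be of general type, obtained from its minimal model $Y$ by $k$ blow-ups. By (2.1)(2) we have $k\le K_Y^2$. Noether's inequality gives $\chi(Y)\le5K_Y^2+36$. Therefore
$$\chi(M)=\chi(Y)+k\le42K_Y^2.$$
By (2.1)(3) we may rescale so that $\Ric=-g$, and then $\Vol(M)\ge2\pi^2K_Y^2$. Hence
$$\int_M|\Rm|^2=32\pi^2\chi(M)\le672\,\Vol(M).$$
Also $|\Rm|^2\ge8/3$, so $\Vol(M)\le12\pi^2\chi(M)$. By (3.1),
$$|\Isom(M,g)|\le\frac{12\pi^2}{v(4,672)}\,\chi(M).$$
This proves (1).
\end{proof}

\begin{remark}
The same argument applies to any four-manifold with negative Yamabe invariant. It bounds the isometry groups of all its Einstein metrics in terms of that invariant and of $\chi$.
\end{remark}

\section{Short loops in the frame bundle}

Let $(M,g)$ be a non-flat Einstein manifold and $G$ a finite group of isometries. The group acts freely on the orthonormal frame bundle $F$, so $P:=F/G$ is a manifold. Working on $P$ lets us treat short geodesic loops and small rotations about fixed points in the same way.

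Put $\mathfrak e=\mathbf R^n\oplus\mathfrak{so}(n)$, with the Hilbert--Schmidt norm on the second summand. Each $\xi=(V,A)\in\mathfrak e$ defines a vector field on $F$, namely the standard horizontal field of $V$ plus the fundamental field of $A$. These fields are invariant under isometries and preserve the Liouville measure. They identify every tangent space of $P$ with $\mathfrak e$, and we give $P$ the resulting metric. Thus
$$\Vol(P)=\Vol(\mathrm O(n))\cdot\Vol(M)/|G|.$$
By the structure equations [KN, chapter III], the bracket of two such fields at $z\in P$ is
$$[(V,A),(V',A')]_z=\bigl(AV'-A'V,\ [A,A']-R_z(V,V')\bigr),$$
where $R_z$ is the curvature tensor written in the frame $z$.

Let $\Phi_\xi$ be the time-one flow of $\xi$. For $v\in\mathbf R^n$ put $T_v:=\Phi_{(v,0)}$. The image $\xi(t)=(V(t),A(t))$ of a tangent vector at $z$ under $dT_{tv}$ satisfies $\dot\xi+[(v,0),\xi]=0$. This is the Jacobi equation
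\begin{equation}
\dot V=Av,\qquad \dot A=R_{T_{tv}z}(v,V).\tag{J}
\end{equation}

\begin{definition}
For $z\in P$ put
$$S(z):=\{\xi\in\mathfrak e\setminus\{0\}\mid\Phi_\xi(z)=z\},\qquad \ell(z):=\min_{\xi\in S(z)}|\xi|.$$
\end{definition}

The set of pairs $(z,\xi)$ with $\xi\in S(z)$ is closed. We have $0<\ell\le C$, the upper bound coming from a rotation by $2\pi$.

\begin{lemma}
Let $z\in P$ lie over a point where $r\ge r_0$. The following hold, with constants depending only on $n$ and $r_0$.
\begin{enumerate}
\item $\Vol(P)\ge c\,\ell(z)^{\dim P}$.
\item If $|\xi|,|\eta|\le c$, then $\Phi_{-\eta}\Phi_{-\xi}\Phi_\eta\Phi_\xi(z)=\Phi_\zeta(z)$ with
$$\zeta=[\xi,\eta]_z+O\bigl(|\xi||\eta|(|\xi|+|\eta|)\bigr).$$
\item If $|v|\le c$ and $\xi\in S(z)$ has $|\xi|\le c$, then $S(T_vz)$ contains an element of the form $dT_v(\xi)+O(|\xi|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $e:\mathfrak e\to P$, $e(\xi)=\Phi_\xi(z)$. The pull-back by $e$ of our coframe solves a linear differential equation along rays, whose coefficients are the structure functions above. These and their derivatives are bounded near $z$ by section 2. Hence $e$ is a local diffeomorphism on a ball $D$ of radius $c$, and our vector fields lift to $D$ with uniformly bounded derivatives of each order. We keep the notation $\Phi_\xi$ for the lifted flows, so that $\Phi_\xi(0)=\xi$. For $p,q$ in a smaller ball there is a unique small $\xi(p,q)$ with $\Phi_{\xi(p,q)}(p)=q$. It is a smooth function of $(p,q)$ with uniform bounds.

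For (1), suppose that $e(p)=e(q)$ with $p\ne q$ small. The flow $\Phi_{-p}$ sends $p$ to $0$, and it sends $q$ to a point $q'\ne0$ with $e(q')=z$. Thus $\ell(z)\le|q'|\le C(|p|+|q|)$. So $e$ is injective on a ball of radius $c\,\ell(z)$.

Assertion (2) is Taylor's formula for the commutator of two flows in $D$. Note that this commutator is trivial when $\xi=0$ or $\eta=0$.

For (3), apply the lift of $T_v$ to $0$ and $\xi$. We obtain distinct points $p,q$, both lying over $T_vz$. Then $\xi(p,q)\in S(T_vz)$, and Taylor's formula gives $\xi(p,q)=dT_v(\xi)+O(|\xi|^2)$.
\end{proof}

Next we state the Bochner formula in a form which refers only to (J).

\begin{lemma}
Let $R$ be an algebraic curvature tensor on $\mathbf R^n$ with $\Ric=-1$. Let $\mathfrak a\subset\mathfrak e$ be a subspace of dimension $k\ge1$ on which the bracket defined by $R$ vanishes. For each $v$, consider {\rm(J)} with any smooth path of curvature tensors starting at $R$. Let $(V_a(t),A_a(t))$, $1\le a\le k$, be the solutions starting at a basis of $\mathfrak a$, and put
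$$u_v(t):=\log|V_1(t)\wedge\dots\wedge V_k(t)|.$$
\begin{enumerate}
\item If the projection $\mathfrak a\to\mathbf R^n$ is injective, then $\sum_{i=1}^n\ddot u_{e_i}(0)\ge k$.
\item In any case, there is $v\in\mathbf Q^n$ such that $u_v(t)>-\infty$ for all small $t\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(V_a,A_a)$ for the initial values. By assumption $A_aV_b=A_bV_a$. So $\langle A_aV_b,V_c\rangle$ is symmetric in $a,b$ and skew in $b,c$, and therefore vanishes.

For (1), a change of basis only adds a constant to $u_v$, so we may take the $V_a$ orthonormal. Let $H(t)$ be the Gram matrix of the $V_a(t)$ for $v=e_i$. At $t=0$ we have
$$\dot H_{ab}=-2\langle e_i,A_aV_b\rangle,\qquad
\ddot H_{aa}=2|A_ae_i|^2+2\langle R(e_i,V_a)e_i,V_a\rangle,$$
and $2\ddot u_{e_i}=\operatorname{tr}\ddot H-\operatorname{tr}\dot H^2$. Summing over $i$, we get
$$\sum_i\ddot u_{e_i}(0)=k+\sum_a\Bigl(|A_a|^2-2\sum_b|A_aV_b|^2\Bigr).$$
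Each $A_a$ is skew and maps the span of the $V_b$ into its orthogonal complement. Hence each term in parentheses is non-negative.

For (2), let $\mathfrak a_0\subset\mathfrak{so}(n)$ be the kernel of the projection. Its elements commute with one another and annihilate all the $V_b$. So $\mathfrak a_0$ lies in a Cartan subalgebra, and the map $A\mapsto Av$ is injective on $\mathfrak a_0$ for $v$ in a dense open set. Take a rational $v$ in this set. The space $\mathfrak a_0v$ is orthogonal to all the $V_b$. Choose the basis of $\mathfrak a$ so that it contains a basis of $\mathfrak a_0$. For the members of the latter, $V_a(t)/t\to A_av$, and for the others, $V_a(t)\to V_a$. These limits are linearly independent.
\end{proof}

\section{Volume of the quotient of a negative Einstein manifold}

We now prove proposition (3.1). Suppose that it fails for some $n$ and $E$. Then there are manifolds $M_j$ satisfying its hypotheses, with isometry groups $G_j$, for which the manifolds $P_j$ of section 4 have $\Vol(P_j)\to0$. The shortest loops will give commuting Killing fields in the limit. We shall integrate their Bochner formula to reach a contradiction.

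Let $\mu_j$ be the normalized volume measure of $P_j$. Fix a non-principal ultrafilter on the indices $j$, and take all limits in $j$ along it. Let $\Omega$ be the ultraproduct of the sets $P_j$, with its Loeb measure $\mu$ [Lb]. This is a countably additive probability measure. The ultraproduct of Borel sets $B_j\subset P_j$ is measurable and has measure $\lim\mu_j(B_j)$. Consequently limits of Borel functions are measurable, and the maps $T_v$ induce measure-preserving bijections of $\Omega$.

For $z=(z_j)\in\Omega$ put $r(z)=\lim r(z_j)$. Then $r\le C$ and $|r(T_vz)-r(z)|\le|v|$. By (2.4) and $n\ge3$,
\begin{equation}
\mu\{r<s\}\le CEs^n\quad(0<s\le1),\qquad \int_\Omega r^{-2}\,d\mu<\infty.\tag{$*$}
\end{equation}
In particular $\Omega_0:=\{r>0\}$ has full measure.

Let $z\in\Omega_0$. The limit $R_z=\lim R_{z_j}$ exists, and $t\mapsto R_{T_{tv}z}$ is smooth near $t=0$ by the derivative bounds of section 2. By (4.2)(1), $\lim\ell(z_j)=0$. Define
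$$\Lambda(z):=\Bigl\{\lim\frac{\xi_j}{\ell(z_j)}\ \Big|\ \xi_j\in S(z_j),\ \sup_j\frac{|\xi_j|}{\ell(z_j)}<\infty\Bigr\},$$
and let $\mathfrak a(z)\subset\mathfrak e$ be its linear span.

\begin{lemma}
\begin{enumerate}
\item The space $\mathfrak a(z)$ is non-zero and depends measurably on $z\in\Omega_0$.
\item The bracket defined by $R_z$ vanishes on $\mathfrak a(z)$.
\item If $|v|$ is small in terms of a lower bound for $r(z)$, then {\rm(J)} carries $\mathfrak a(z)$ onto $\mathfrak a(T_vz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Lambda(z)$ is closed and contains a unit vector. For fixed $\xi$, its distance from $\xi$ is the limit of the Borel functions $\operatorname{dist}(\xi,S(z_j)/\ell(z_j))$. Thus $\Lambda$ is a measurable closed-valued map, and so it is the closure of countably many measurable selections. The Gram--Schmidt process now gives (1).

Let $\xi_j,\eta_j\in S(z_j)$ have size $O(\ell(z_j))$. The element $\zeta_j$ of (4.2)(2) lies in $S(z_j)\cup\{0\}$ and has size $O(\ell(z_j)^2)$. This is smaller than $\ell(z_j)$, so $\zeta_j=0$. Hence $[\xi_j,\eta_j]_{z_j}=O(\ell(z_j)^3)$. Dividing by $\ell(z_j)^2$ gives (2).

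Apply (4.2)(3) to $(z_j,v)$ and to $(T_vz_j,-v)$. We find that $\ell(T_vz_j)/\ell(z_j)$ has a finite positive limit. We also find that $\lim dT_v$ maps $\Lambda(z)$ onto a positive multiple of $\Lambda(T_vz)$. This gives (3).
\end{proof}

For $z\in\Omega_0$, choose a basis of $\mathfrak a(z)$ and define $\xi_a(t)=(V_a(t),A_a(t))$ and $u_v(t)$ as in (4.3). The function $u_v$ is $-\infty$ where the $V_a(t)$ are dependent. To cut off near such points, let $\tilde u_v(t)$ be the logarithm of the length of $\xi_1(t)\wedge\dots\wedge\xi_k(t)$ for the quadratic form
$$|V|^2+r(T_{tv}z)^2|A|^2.$$
By (J) and $|R|\le r^{-2}$, the function $\tilde u_v$ is locally Lipschitz with constant $C|v|/r$. The number
$$w(z):=u_v(0)-\tilde u_v(0)\in[-\infty,0]$$
is independent of $v$ and of the basis. By (5.1)(3), $w(T_{tv}z)=u_v(t)-\tilde u_v(t)$ for small $t$. Put
$$\Omega_1:=\{z\in\Omega_0\mid w(z)>-\infty\}.$$

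By (4.3)(2), every point of $\Omega_0$ is carried into $\Omega_1$ by some $T_v$ with $v\in\mathbf Q^n$. So countably many translates of $\Omega_1$ cover $\Omega_0$, and $\mu(\Omega_1)>0$. The next lemma is therefore the required contradiction.

\begin{lemma}
$\mu(\Omega_1)=0$.
\end{lemma}

\begin{proof}
On $\Omega_1$ put $X_i(z):=\dot u_{e_i}(0)$. This is a measurable function, independent of the basis, and $X_i(T_{te_i}z)=\dot u_{e_i}(t)$ for small $t$. For $0<s<1/3$ and $m>0$ put
$$\phi(r)=\min\{1,(r/s-1)_+\},\qquad\psi(w)=(1+w/m)_+^2,\qquad f=\phi(r)^2\psi(w).$$
We extend $f$ and $fX_i$ by zero outside $\Omega_1$. They vanish outside the set $\Sigma:=\{r\ge s,\ w\ge-m\}$. Since $T_{te_i}$ preserves $\mu$, the function
$$q_t(z):=\frac1t\sum_{i=1}^n\bigl((fX_i)(T_{te_i}z)-(fX_i)(z)\bigr)$$
has integral zero, provided that the $fX_i$ are bounded.

We check this boundedness, and that of $q_t$. At a point of $\Sigma$, take a basis of $\mathfrak a(z)$ which is orthonormal for $|V|^2+r^2|A|^2$. Then $|V_1\wedge\dots\wedge V_k|\ge e^{-m}$. So $u_{e_i}$ has bounded first and second derivatives on an interval $|t|\le t_0$, where $t_0$ and the bounds depend only on $n,s,m$. Hence $t\mapsto(fX_i)(T_{te_i}z)$ is uniformly bounded and uniformly Lipschitz on that interval. The $i$-th term of $q_t(z)$ vanishes unless $z$ or $T_{te_i}z$ lies in $\Sigma$. Therefore $q_t$ is uniformly bounded for $0<t\le t_0$. Letting $t$ tend to $0$ along a sequence, Fatou's lemma gives
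$$\int_\Omega\liminf q_t\,d\mu\le0.$$

Now fix $z$ with $f(z)>0$, and write $X=(X_i)$. Choose a subsequence of the values of $t$ which realizes $\liminf q_t(z)$, and along which the difference quotients of $\tilde u_{e_i}$ and of $\phi(r(T_{te_i}z))$ converge. Call the limits $Y=(Y_i)$ and $Z=(Z_i)$. Then $|Y|\le C/r$ and $|Z|\le C/s$, and $Z=0$ if $r>2s$. Using (4.3)(1), we obtain
\begin{align*}
\liminf q_t(z)&=f\sum_i\ddot u_{e_i}(0)+\phi^2\psi'\langle X,X-Y\rangle+2\phi\psi\langle X,Z\rangle\\
&\ge f+\tfrac12\phi^2\psi'\bigl(|X|^2-|Y|^2\bigr)-2\phi\psi|X||Z|\\
&\ge f-\tfrac12\psi'|Y|^2-\frac{2\psi^2}{\psi'}|Z|^2.
\end{align*}
Since $\psi'\le2/m$ and $\psi^2/\psi'\le m/2$ on $(-m,0]$, this yields
$$\liminf q_t\ge f-\frac{C}{mr^2}-\frac{Cm}{s^2}\,\mathbf 1_{\{r\le2s\}}.$$
The last inequality also holds at points of $\Omega_0$ with $f(z)=0$, because there $f(T_{te_i}z)=O(t^2)$ and $q_t(z)\to0$. Integrating and using $(*)$, we get
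$$\int_\Omega f\,d\mu\le\frac Cm\int_\Omega r^{-2}\,d\mu+CEm\,s^{n-2}.$$
Let $s\to0$, and then $m\to\infty$. The right side tends to $0$. The left side tends to $\mu(\Omega_1)$ by monotone convergence.
\end{proof}

This proves proposition (3.1).

\section{Isometries of hyperk\"ahler K3 surfaces}

We prove proposition (3.2). The group $G$ is finite, and it preserves the orientation because the signature is non-zero. It acts through $\mathrm{SO}(3)$ on the space $W$ of parallel self-dual $2$-forms. So there is an exact sequence
$$1\longrightarrow N\longrightarrow G\longrightarrow\bar G\longrightarrow1,\qquad\bar G<\mathrm{SO}(3).$$
The group $N$ is symplectic for every parallel complex structure, and $W\subset L^N\otimes\mathbf R$. A cyclic subgroup of $\bar G$ fixes a non-zero element of $W$. Its preimage in $G$ is therefore holomorphic for one of the parallel complex structures.

\begin{lemma}
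If $\bar G$ is $A_4$, $S_4$ or $A_5$, then $|G|<7680$.
\end{lemma}

\begin{proof}
If $|N|>288$, then by (2.2)(1) and (2) we have $W=L^N\otimes\mathbf R$ and $|\bar G|\le8$, which is false. So $|N|\le288$. Since $24\cdot288<7680$, this settles $A_4$ and $S_4$.

Let $\bar G=A_5$. Its representation on $L^N$ is rational, so it contains the Galois conjugate of $W$ as well as $W$. Thus $\operatorname{rank}L^N\ge6$. If $N$ has $b$ elements of order greater than $2$, then (2.2)(1) gives $8|N|\le8|N|+16-2b$. So $b\le8$. Suppose that $|N|\ge128$. Then more than three quarters of the elements of $N$ satisfy $h^2=1$, which forces $N$ to be an elementary abelian $2$-group. But then $\operatorname{rank}L^N=6+16/|N|$ is not an integer. Hence $|G|<60\cdot128=7680$.
\end{proof}

In all other cases $\bar G$ is cyclic or dihedral. This includes every case in which $G$ is nilpotent. Then $G$ has a holomorphic subgroup $G_0$ of index at most $2$, and both bounds follow from (2.2)(3) and (4).

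If a bound is attained, then $(X,G_0)$ is Kondo's pair or $(X_4,\tilde F_{128})$, respectively. For both pairs, the symplectic subgroup has an invariant lattice of rank $3$, and $G_0$ acts non-trivially on $H^{2,0}$. So $H^2(X,\mathbf R)^{G_0}$ is a line. It is spanned by a K\"ahler class $\kappa$, which is the hyperplane class in the Fermat case. By the uniqueness of the Ricci-flat metric in a K\"ahler class, the metric is determined up to scale.

It remains to show that the bounds are attained. Each pair admits an antiholomorphic diffeomorphism $\sigma$ normalizing $G_0$. On $X_4$ we take complex conjugation. For Kondo's pair we apply the uniqueness in (2.2)(3) to the conjugate complex structure. The class $-\sigma^*\kappa$ is K\"ahler and $G_0$-invariant, and it has the same square as $\kappa$. So it equals $\kappa$. Hence $\sigma$ is an isometry of the Ricci-flat metric in $\kappa$.

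For Kondo's pair, the group $\langle G_0,\sigma\rangle$ has order at least $7680$, and hence exactly $7680$. For $X_4$ it has order $2^{10}$, since $\sigma^2=1$. This proves proposition (3.2), and with it theorem 1.2.

\section{Symmetries of arbitrary Einstein four-manifolds}

\begin{proof}[Proof of (1.3)(1)]
Let $G$ be a finite group of isometries. Take $x$ as in (2.1)(4) and then $y,\rho$ as in (2.3). Rescale so that $\rho=1$. On $B(y,c)$ we have $r\ge1/4$ and $|\Rm|\ge1/2$. Since $|\lambda|\le Cr(x)^{-2}$, the Bishop--Gromov inequality gives $\Vol B(y,s)\ge cs^4$ for $s\le1$.

Fix a frame $z\in F$ over $y$. For a small absolute constant $\epsilon$ put
$$\|h\|:=d_F(hz,z),\qquad U:=\{h\in G\mid\|h\|\le\epsilon\}.$$
Let $a,b\in U$. Lifting short paths to the ball $D$ of (4.2), we can write $az=\Phi_\xi z$ and $bz=\Phi_\eta z$ with $|\xi|\le C\|a\|$ and $|\eta|\le C\|b\|$. Isometries commute with the flows, so
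$$aba^{-1}b^{-1}z=\Phi_{-\eta}\Phi_{-\xi}\Phi_\eta\Phi_\xi z.$$
By (4.2)(2) for $P=F$, we get $\|[a,b]\|\le C\|a\|\|b\|\le\|b\|/2$ when $\epsilon$ is small. The group $G$ is finite and acts freely on $F$. Hence all sufficiently long iterated commutators of elements of $U$ are trivial, and $H:=\langle U\rangle$ is nilpotent.

Choose a maximal family of points $h_1z,\dots,h_kz$ of $Gz$ with mutual distances greater than $\epsilon$. Then $G=\bigcup h_iU$, so $[G:H]\le k$. The balls of radius $\epsilon/2$ about these points are disjoint. Each has volume at least $c$ and lies over the region where $|\Rm|\ge1/2$. Thus
$$[G:H]\le k\le C\int_M|\Rm|^2\le C\chi(M).$$

Let $H_p$ be a Sylow $p$-subgroup of $H$. Counting the cells of an equivariant triangulation, we see that the smallest size of an $H_p$-orbit divides $\chi(M)$. The stabilizer of a point in such an orbit embeds in $\mathrm O(4)$. It is abelian if $p$ is odd, and by Jordan's theorem it has an abelian subgroup of bounded index if $p=2$. Since $H=\prod H_p$, the product of these abelian groups is an abelian subgroup of $H$ of index at most $C\chi(M)$.
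\end{proof}

\begin{proof}[Proof of (1.3)(2)]
Put $h(x)=\exp_xV(x)$ and $d=|V|$. Let $\gamma_x(t)=\exp_xtV(x)$ for $0\le t\le1$. Identify the tangent spaces along $\gamma_x$ by parallel transport, and write $dh_x=1+B(x)$. Put
$$K(x):=\sup_{B(x,r(x)/10)}|\Rm|,\qquad I:=\int_Mr^2K^2d^2.$$
Then $r^2K\le1$ and $Kd^2\le\delta^2$. Interior estimates for the equation $\Delta\Rm=2\lambda\Rm+\Rm*\Rm$ give $|\nabla\Rm|\le CK(x)/r(x)$ along $\gamma_x$. We shall show that $I\le C\delta I$.

\smallskip
\emph{Step 1: $\int|B|^2\le C\delta^2I$.}
Let $J_i=e_i+Y_i$ be the Jacobi field along $\gamma_x$ with $Y_i(0)=0$ and $Y_i(1)=Be_i$. Put $y^2=\sum_i\int_0^1|\dot Y_i|^2$, so that $|B|\le y$ and $|Y_i|\le y$. Since $h$ maps geodesics to geodesics, the second variation of energy has no boundary terms. Thus
\begin{align*}
\tfrac12\Delta d^2&=\sum_i\int_0^1\bigl(|\dot J_i|^2-\langle R(J_i,\dot\gamma)\dot\gamma,J_i\rangle\bigr)\,dt\\
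&\ge y^2-\lambda d^2-CKd^2(y+y^2)\ \ge\ \tfrac12|B|^2-CK^2d^4.
\end{align*}
Here we used $\lambda\le0$. Now integrate over $M$ and use $d\le\delta r$.

\smallskip
\emph{Step 2: $\int r^2|\Rm|^2d^2\le C\delta I$.}
The Jacobi equation gives $|Y_i|+|\nabla V|\le C(|B|+Kd^2)$. Since $dh$ is parallel, the variation formula for parallel transport gives, with a fixed sign,
$$\nabla_{e_i}B=\pm\Bigl(\int_0^1R(\dot\gamma,J_i)\,dt\Bigr)(1+B)=\pm R(V,e_i)+O\bigl(Kd(|B|+\delta)\bigr).$$
Put $Q=R(V,\cdot)$. By (2.1)(1) we have $|Q|=|\Rm|\,d/2$, and this is where the dimension is used. Moreover $|\nabla(r^2Q)|\le C(rKd+|B|)$ almost everywhere. Pair the formula for $\nabla B$ with $r^2Q$ and integrate by parts. We obtain
$$\int r^2|Q|^2\le C\int\bigl(rKd\,|B|+|B|^2\bigr)+C\delta I.$$
By step 1 and the Cauchy--Schwarz inequality, the right side is at most $C\delta I$.

\smallskip
\emph{Step 3: $I\le C\int r^2|\Rm|^2d^2+C\int|B|^2$.}
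Put $D_x=B(x,r(x)/5)$. On this ball $r$ is comparable to $r(x)$, and $\Delta|\Rm|\ge-Cr(x)^{-2}|\Rm|$. By the mean value inequality, $K(x)^2$ is at most $C$ times the average of $|\Rm|^2$ over $D_x$. Hence
$$(r^2K^2d^2)(x)\le\frac{C}{\Vol D_x}\int_{D_x}\Bigl(r^2|\Rm|^2d^2+\frac{|d-d(x)|^2}{r(x)^2}\Bigr).$$
Integrate in $x$. By volume comparison and Fubini's theorem, the first term contributes at most $C\int r^2|\Rm|^2d^2$. For the second, cover $M$ by balls $B(x_j,r(x_j)/20)$ such that the balls $B(x_j,r(x_j)/2)$ have bounded overlap. The Poincar\'e inequality on the larger balls bounds the contribution by $C\int|\nabla d|^2$. These mean value and Poincar\'e inequalities need only the Ricci bound $|\lambda|\le Cr^{-2}$. Finally, $|\nabla d|\le|B|$ by the first variation formula.

\smallskip
The three steps give $I\le C\delta I$. So $I=0$ if $\delta$ is small. Then $B=0$ by step 1, and $d$ is constant. Since $g$ is not flat, $I=0$ forces $d=0$.
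\end{proof}

\begin{thebibliography}{DSW}

\bibitem[AB]{AB} M. Ab\'ert and I. Biringer, Unimodular measures on the space of all Riemannian manifolds, Geom. Topol. 26 (2022).

\bibitem[An]{An} M. Anderson, The $L^2$ structure of moduli spaces of Einstein metrics on 4-manifolds, Geom. Funct. Anal. 2 (1992).

\bibitem[Be]{Be} A. Besse, Einstein manifolds, Springer, 1987.

\bibitem[BH]{BH} S. Brandhorst and K. Hashimoto, Extensions of maximal symplectic actions on K3 surfaces, arXiv:1910.05952.

\bibitem[CG]{CG} J. Cheeger and M. Gromov, Collapsing Riemannian manifolds while keeping their curvature bounded I, II, J. Differential Geom. 23 (1986) and 32 (1990).

\bibitem[CT]{CT} J. Cheeger and G. Tian, Curvature and injectivity radius estimates for Einstein 4-manifolds, J. Amer. Math. Soc. 19 (2006).

\bibitem[DSW]{DSW} X. Dai, Z. Shen and G. Wei, Negative Ricci curvature and isometry group, Duke Math. J. 76 (1994).

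\bibitem[Fr]{Fr} T. Frankel, On theorems of Hurwitz and Bochner, J. Math. Mech. 15 (1966).

\bibitem[Ge]{Ge} T. Gelander, Kazhdan--Margulis theorem for invariant random subgroups, Adv. Math. 327 (2018).

\bibitem[Gr]{Gr} M. Gromov, Almost flat manifolds, J. Differential Geom. 13 (1978).

\bibitem[HMX]{HMX} C. Hacon, J. McKernan and C. Xu, On the birational automorphisms of varieties of general type, Ann. of Math. 177 (2013).

\bibitem[Hi]{Hi} N. Hitchin, Compact four-dimensional Einstein manifolds, J. Differential Geom. 9 (1974).

\bibitem[Ka]{Ka} A. Katsuda, The isometry groups of compact manifolds with negative Ricci curvature, Proc. Amer. Math. Soc. 104 (1988).

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, Foundations of differential geometry I, Interscience, 1963.

\bibitem[Ko]{Ko} S. Kondo, The maximum order of finite groups of automorphisms of K3 surfaces, Amer. J. Math. 121 (1999).

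\bibitem[Le]{Le} C. LeBrun, Four-manifolds without Einstein metrics, Math. Res. Lett. 3 (1996); Kodaira dimension and the Yamabe problem, Comm. Anal. Geom. 7 (1999).

\bibitem[Lb]{Lb} P. Loeb, Conversion from nonstandard to standard measure spaces and applications in probability theory, Trans. Amer. Math. Soc. 211 (1975).

\bibitem[Lo]{Lo} J. Lott, The collapsing geometry of almost Ricci-flat 4-manifolds, arXiv:1708.06780.

\bibitem[Mu]{Mu} S. Mukai, Finite groups of automorphisms of K3 surfaces and the Mathieu group, Invent. Math. 94 (1988).

\bibitem[NT]{NT} A. Naber and G. Tian, Geometric structures of collapsing Riemannian manifolds I, arXiv:0804.2275; II, J. Reine Angew. Math. 744 (2018).

\bibitem[Ni]{Ni} V. Nikulin, Finite automorphism groups of K\"ahler K3 surfaces, Trans. Moscow Math. Soc. 38 (1980).

\bibitem[Og]{Og} K. Oguiso, A characterization of the Fermat quartic K3 surface by means of finite symmetries, Compos. Math. 141 (2005).

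\bibitem[Pa]{Pa} S.-H. Paeng, Conjugate radius and isometry group of a manifold with negative Ricci curvature, Bull. Austral. Math. Soc. 59 (1999).

\bibitem[Ro]{Ro} X. Rong, A Bochner theorem and applications, Duke Math. J. 91 (1998).

\bibitem[Xi]{Xi} G. Xiao, Bound of automorphisms of surfaces of general type I, Ann. of Math. 139 (1994); II, J. Algebraic Geom. 4 (1995).

\end{thebibliography}

\end{document}
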